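\documentclass[12pt]{article}
\usepackage[a4paper,total={6.3in,8.9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}

\title{Nearly Optimal Low-Error PRGs for Low-Degree Polynomials\\ over Polynomial-Size Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known pseudorandom generators (PRGs) with nearly optimal seed length for degree-$d$ polynomials over $\FF_q$, including the recent one of Cohen and Goldgraber, guarantee no error smaller than $1/\sqrt q$. We remove this link between the error and the field size. For \emph{every} $\eps>0$ and every field of size $q\ge(6d\log n)^{2+\eta}$, in any characteristic, we construct a PRG with error $\eps$ and seed length
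\[
O\Bigl(\log(q/\eps)+d\log(2d\log n)\cdot\bigl(\log n+\log_q(1/\eps)\bigr)\Bigr).
\]
This is always $\widetilde O(d\log n)+O(d\log(1/\eps)+\log q)$. It is optimal up to a factor of $O(\log(2d\log n))$ for all errors down to $q^{-\log n}$, and for all errors once $q\ge(6d\log n)^d$. The generator runs in time $n^{O(d)}\cdot\poly(\log(q/\eps))$, which is polynomial in the number of seeds. A variant with quadratic dependence on $d$ runs in fully polynomial time.

The proof does not go through irreducibility. We use the Nisan--Wigderson paradigm, replacing its combinatorial designs by \emph{algebraic designs}, which consist of forms that vanish to high order along many subspaces. These exist in dimension $O(d\log n)$, whereas the corresponding set systems require a universe of size $\Omega(d^2\log n)$.
\end{abstract}

\newpage
\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

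A pseudorandom generator turns a short random seed into a long string that a given class of tests cannot tell from uniform. In this paper the tests are polynomials of low degree over a finite field. We write $\U_A$ for the uniform distribution on a set $A$, and logarithms are to base $2$ unless a base is shown.

\begin{definition}
A map $G\colon\Omega\to\FF_q^n$ is a \emph{PRG for degree $d$ with error $\eps$} if, for every $f\in\FF_q[x_1,\dots,x_n]$ of total degree at most $d$, the distributions $f(G(\U_\Omega))$ and $f(\U_{\FF_q^n})$ are within total variation distance $\eps$. Its \emph{seed length} is $\log|\Omega|$.
\end{definition}

A random map achieves seed length $O(d\log n+\log(q/\eps))$. In the nontrivial range of parameters, $\Omega(d\log(n/d)+\log(q/\eps))$ is necessary (see \cite{ABK08,CG26}). As is customary, we call the first of these bounds \emph{optimal}. Deterministic constructions come in two kinds.

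\paragraph{PRGs over an arbitrary field.}
Following Bogdanov and Viola \cite{BV10} and Lovett \cite{Lov09}, Viola \cite{Vio09} showed that a sum of $d$ small-bias generators fools degree $d$. This handles every field and every error, with seed length $O(d\log n+d2^d\log(q/\eps))$. Over $\FF_2$, the exponential dependence on $d$ was recently removed by Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHLLTV26}, who obtained seed length $d^2\cdot\mathrm{polylog}(n/\eps)$. For constant error, Cohen \cite{Coh26} then obtained $O(d^4\log n)$ and $\widetilde O(d^3\log n)$. All these bounds are at least quadratic in $d$.

\paragraph{PRGs over large fields.}
Linear dependence on $d$ is known when the field is large. This line of work began with Bogdanov \cite{Bog05}. Derksen and Viola \cite{DV22} achieved optimal seed length for $q\ge d^4n^{0.001}/\eps^2$, and seed length $O(d\log n\cdot\log(d\log n)+\log q)$ for $q\ge(d\log n)^4/\eps^2$. Dwivedi, Guo, and Volk \cite{DGV24} achieved optimal seed length for $q\ge d2^d/\eps+d^4/\eps^2$ in large characteristic. Cohen and Goldgraber \cite{CG26} achieved it for $q=\Omega((d\log d)^4/\eps^2)$ in every characteristic.

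\paragraph{The error.}
Every generator of the second kind requires $q\ge1/\eps^2$, and this comes from the method. These generators are shown to preserve irreducibility or indecomposability. Through Weil's bound, such a property determines the distribution of a polynomial only up to an error of about $d^2/\sqrt q$.

The field is usually part of the problem and cannot be enlarged, so this is a serious restriction. The guaranteed error is larger than the density $1/q$ of a typical hypersurface. It is also too large to control the joint distribution of two polynomials. For smaller errors, we know of no earlier construction whose seed length is nearly linear in $d$.

\subsection{Our Results}

Our main result is a generator with nearly linear dependence on $d$ that works for every error. Throughout, $n\ge2$, $d\ge1$, $\eps\in(0,1)$, and
\[
\Lambda=\log(6d\log n).
\]
We fix a constant $\eta>0$. Implicit constants depend on $\eta$ only.

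\begin{theorem}\label{thm:main}
For every prime power $q\ge(6d\log n)^{2+\eta}$ and every $\eps$, there is a PRG for $n$-variate polynomials of degree at most $d$ over $\FF_q$, with error $\eps$ and seed length
\[
O\Bigl(\log(q/\eps)+d\Lambda\cdot\bigl(\log n+\log_q(1/\eps)\bigr)\Bigr).
\]
It can be constructed and evaluated deterministically in time $n^{O(d)}\cdot\poly(\log(q/\eps))$.
\end{theorem}

Since $\Lambda\le\log q$, the seed length is always
\[
O\bigl(d\Lambda\log n+d\log(1/\eps)+\log q\bigr).
\]
In particular, the factor $d2^d$ in Viola's bound becomes $d$. If $\eps\ge q^{-\log n}$, or if $q\ge(6d\log n)^d$, then the seed length is
\[
O\bigl(d\Lambda\log n+\log(q/\eps)\bigr).
\]
This is optimal except for the factor $\Lambda$ on the first term. It also shows that the second seed length of Derksen and Viola is attainable with error $n^{-\log q}$ in place of their error of more than $q^{-1/2}$, and over smaller fields.

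An error far below $1/q$ lets the generator count points on varieties and fool many polynomials at once.

\begin{corollary}\label{cor:varieties}
Let $q\ge(6d\log n)^{2+\eta}$ and let $c\ge1$ be an integer. There is a map $G\colon\Omega\to\FF_q^n$ of seed length
\[
O\Bigl(c\log q+\log(1/\eps)+d\Lambda\cdot\bigl(\log n+c+\log_q(1/\eps)\bigr)\Bigr),
\]
computable in time $n^{O(d)}\cdot\poly(c,\log(q/\eps))$, with the following properties.
\begin{enumerate}
\item Let $V\subseteq\FF_q^n$ be the common zero set of any number of polynomials of degree at most $d$, and suppose that $|V|\ge q^{n-c}$. Then $\Pr[G(\U_\Omega)\in V]$ is within a factor $1\pm\eps$ of $|V|/q^n$.
\item Consider a circuit with $c$ gates, each computing an arbitrary polynomial of degree at most $d$ in the inputs and the earlier gates. The joint distributions of the gate values under $G(\U_\Omega)$ and under $\U_{\FF_q^n}$ are $\eps$-close.
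\end{enumerate}
\end{corollary}

The running time in Theorem~\ref{thm:main} is polynomial in the number of seeds, so it adds only polynomial overhead when the seeds are enumerated. (Finding a good generator by exhaustive search would mean checking $q^{\binom{n+d}{d}}$ tests.) It is nevertheless weaker than the $\poly(n,d,\log(q/\eps))$ time achieved in \cite{CG26}. Our analysis gives that running time when it is applied to the classical designs of Nisan and Wigderson, at the price of a longer seed.

\begin{theorem}\label{thm:poly}
For every prime power $q\ge(6d\log n)^{2+\eta}$ and every $\eps$, there is a PRG for $n$-variate polynomials of degree at most $d$ over $\FF_q$, with error $\eps$ and seed length
\[
O\bigl(\log(q/\eps)+d^2\Lambda\log n\cdot\log_q(nq/\eps)\bigr),
\]
that is computable in time $\poly(n,d,\log(q/\eps))$.
\end{theorem}

These results fall short of a complete solution in three ways. They say nothing about $\FF_2$. When $\eps$ is large enough for \cite{CG26} to apply, that generator is faster, its seed is shorter by a factor of up to $\Lambda$, and its field size does not depend on $n$. Finally, when $q=\poly(d\log n)$ and $\eps$ is much smaller than $q^{-\log n}$, we pay $d\log(1/\eps)$ where $\log(1/\eps)$ would be optimal.

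\subsection{Proof Overview}

We follow the paradigm of Nisan and Wigderson \cite{NW94}, in the algebraic style of Kabanets and Impagliazzo \cite{KI04}. The generator maps a seed $\y\in\FF_q^m$ to $(h_1(\y),\dots,h_n(\y))$, where the $h_i$ are polynomials. By a hybrid argument, it suffices to show that each $h_i$ is uncorrelated with every degree-$d$ polynomial in $h_1,\dots,h_{i-1}$.

\subsubsection{Hardness from degree}

Suppose that there is a direction $\vv_i$ along which each of $h_1,\dots,h_{i-1}$ has degree at most $k$, while $h_i$ has degree $a>dk$. On a line in this direction, a degree-$d$ polynomial in the earlier outputs has degree less than $a$. It cannot cancel the leading term of $h_i$, and Weil's bound shows that the correlation is at most $a/\sqrt q$.

The classical way to arrange this is to take sets $S_1,\dots,S_n\subseteq[m]$ of size $a$ with pairwise intersections of size at most $k\approx\log n$. One lets $h_i$ be the product of the variables in $S_i$, and lets $\vv_i$ be the indicator vector of $S_i$. However, any $d$ of these sets already cover at least $da-\binom d2k\ge d^2k/2$ points. So this route leads to a seed length that is quadratic in $d$.

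\subsubsection{Algebraic designs}

Our main observation is that the quadratic loss disappears once the $h_i$ may be arbitrary forms. A form of degree $a$ has degree at most $k$ along $\vv$ exactly when it vanishes to order at least $a-k$ at $\vv$. Such a high order of vanishing may look expensive, but in many variables it is cheap. If $m\ge8a$, then only a $2^{-\Omega(k)}$ fraction of the monomials of degree $a$ have degree more than $k$ in a given variable. Each direction therefore imposes a number of linear conditions that is a $2^{-\Omega(k)}$ fraction of the dimension. So we can impose $2^{\Omega(k)}$ directions at once, with $m=O(dk)$. Counting conditions in this way is the usual interpolation step of the method of multiplicities \cite{GS99,DKSS13}.

We also need $h_i$ to have \emph{high} degree along its own direction, which is not a linear condition. Here we use the fact that the hybrid argument constrains only earlier outputs along later directions. We build the design backwards. Given $\vv_{i+1},\dots,\vv_n$, we first choose $h_i$, and only then choose $\vv_i$ to be any point at which $h_i$ is nonzero.

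\subsubsection{Small error}

One direction gives correlation about $q^{-1/2}$, which does not even pay for the $n$ hybrids. Repeating the design for each additional direction would multiply the seed length by the number of directions. Instead, we show that the same $O(dk)$ variables have room for $k$ directions per output. To obtain cancellation in all of them, we give the directions increasing degrees in a triangular pattern and apply an estimate of Adolphson and Sperber. Distinct degrees and this estimate were combined in a similar way in Chattopadhyay's recent affine extractor \cite{Cha26}. Summing independent copies then reduces the error further, at a cost of $O(d)$ variables per direction.

\subsubsection{Larger fields}

So far the seed consists of $O(d(\log n+\log_q(1/\eps)))$ field elements, which is wasteful when $q$ is large. But the generator is a polynomial map of small degree, so its seed may be drawn from a second generator. For this we use a simple construction whose outputs are arranged in levels of geometrically increasing degree. Each level consists of linear combinations of powers of the variables, taken according to an error-correcting code, much as in the extractors of \cite{BDL16}. The field has room for about $(\log q)/\Lambda$ levels, so each element of the original seed now costs $O(\Lambda)$ bits.

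\section{Preliminaries}

Let $p$ be the characteristic of $\FF_q$, and fix a nontrivial additive character $\psi$ of $\FF_q$. It is convenient to measure the error through $\psi$.

\begin{definition}
A map $G\colon\Omega\to\FF_q^n$ has \emph{bias $\delta$ against degree $d$} if, for every polynomial $f$ of degree at most $d$,
\[
\bigl|\E\psi(f(G(\U_\Omega)))-\E\psi(f(\U_{\FF_q^n}))\bigr|\le\delta.
\]
\end{definition}

\begin{lemma}\label{lem:bias-to-error}
If $G$ has bias $\delta$ against degree $d$, then it is a PRG for degree $d$ with error $\delta\sqrt q$.
\end{lemma}

\begin{proof}
Let $\Delta\colon\FF_q\to\mathbb R$ be the difference between the two distributions of $f$. Applying the hypothesis to $\lambda f$ gives $|\sum_z\Delta(z)\psi(\lambda z)|\le\delta$ for all $\lambda\in\FF_q$. By Parseval's identity, $\sum_z\Delta(z)^2\le\delta^2$. By Cauchy--Schwarz, $\sum_z|\Delta(z)|\le\delta\sqrt q$.
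\end{proof}

\subsection{Prior Results}

\begin{definition}
Let $\mathbf a=(a_1,\dots,a_t)$ be positive integers. The \emph{weight} of a monomial $s_1^{u_1}\cdots s_t^{u_t}$ is $\sum_ru_r/a_r$. A polynomial $P\in\FF_q[s_1,\dots,s_t]$ is \emph{$\mathbf a$-diagonal} if
\[
P=\sum_{r=1}^tc_rs_r^{a_r}+R,
\]
where all the $c_r$ are nonzero and every monomial of $R$ has weight less than $1$.
\end{definition}

The following special case of a theorem of Adolphson and Sperber \cite{AS87,AS89} (see also \cite[Theorem 9.2]{DL91}) is stated in this form in \cite[Lemma 3.4]{Cha26}. When all the $a_r$ are equal, it is due to Deligne \cite{Del74}.

\begin{theorem}\label{thm:AS}
If $P\in\FF_q[s_1,\dots,s_t]$ is $\mathbf a$-diagonal and no $a_r$ is divisible by $p$, then
\[
\Bigl|\E_{\s\in\FF_q^t}\psi(P(\s))\Bigr|\le\prod_{r=1}^t\frac{a_r-1}{\sqrt q}.
\]
\end{theorem}

We also use asymptotically good linear codes.

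\begin{lemma}\label{lem:code}
There are absolute constants $A$ and $q_0$ such that the following holds for all $q\ge q_0$ and $\kappa\ge1$. In time $\poly(\kappa,\log q)$ one can construct a matrix $C\in\FF_q^{\kappa\times\ell}$ with $\ell\le A\kappa$, such that $\lambda C$ has at least $8\kappa$ nonzero entries for every nonzero $\lambda\in\FF_q^\kappa$.
\end{lemma}

To obtain $C$, take an expander code \cite{SS96} whose inner code is a Reed--Solomon code of constant length. Its rate and relative distance are bounded below independently of the field. Pass to a subcode of dimension $\kappa$, and repeat every coordinate a constant number of times.

The last result is needed only for Theorem~\ref{thm:poly}.

\begin{lemma}[\cite{NW94}; see \cite{Vad12}, Chapter 7]\label{lem:NW}
Let $k=\lceil\log n\rceil$ and $a\ge k$. In time $\poly(n,a)$ one can construct sets $S_1,\dots,S_n\subseteq[m]$ of size $a$, with $m=O(a^2/k)$, such that $|S_i\cap S_j|\le k$ for all $i\ne j$.
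\end{lemma}

\subsection{A Hybrid Argument}

\begin{lemma}\label{lem:hybrid}
Let $Z_1,\dots,Z_J\colon\Omega\to\FF_q^\kappa$. Suppose that for every $j\in[J]$, every nonzero $\lambda\in\FF_q^\kappa$, and every polynomial $g$ of degree at most $d$,
\[
\Bigl|\E_{\y\in\Omega}\psi\bigl(g(Z_1(\y),\dots,Z_{j-1}(\y))+\langle\lambda,Z_j(\y)\rangle\bigr)\Bigr|\le\beta.
\]
Then $(Z_1,\dots,Z_J)$ has bias $Jq^\kappa\beta$ against degree $d$.
\end{lemma}

\begin{proof}
Let $f$ have degree at most $d$. Let $H_j$ be the expectation of $\psi\circ f$ when the first $j$ blocks are $Z_1(\y),\dots,Z_j(\y)$ and the other blocks are uniform and independent. It suffices to show that $|H_j-H_{j-1}|\le q^\kappa\beta$.

Fix the values $\mathbf u$ of the last $J-j$ blocks. For $\z\in\FF_q^\kappa$, put
\[
F_\z(\y)=f(Z_1(\y),\dots,Z_{j-1}(\y),\z,\mathbf u).
\]
Expanding the indicator of the event $Z_j(\y)=\z$ in characters gives
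\[
\E_\y\psi\bigl(F_{Z_j(\y)}(\y)\bigr)
=q^{-\kappa}\sum_{\z}\sum_{\lambda}\psi(-\langle\lambda,\z\rangle)\,
\E_\y\psi\bigl(F_\z(\y)+\langle\lambda,Z_j(\y)\rangle\bigr).
\]
The terms with $\lambda=0$ add up to $\E_{\y,\z}\psi(F_\z(\y))$. There are fewer than $q^{2\kappa}$ other terms. Each has absolute value at most $q^{-\kappa}\beta$, because $F_\z$ is a polynomial of degree at most $d$ in $Z_1,\dots,Z_{j-1}$. Averaging over $\mathbf u$ completes the proof.
\end{proof}

\section{Algebraic Designs}

Let $h\in\FF_q[y_1,\dots,y_m]$, and let $T\subseteq\FF_q^m$ be the span of $\vv_1,\dots,\vv_t$. The \emph{degree of $h$ along $T$}, denoted $\deg_Th$, is the total degree in $\s=(s_1,\dots,s_t)$ of the formal polynomial
\[
h(\y+s_1\vv_1+\dots+s_t\vv_t).
\]
This depends only on $T$. Indeed, in linear coordinates in which $T$ is a coordinate subspace, it is the total degree of $h$ in the corresponding variables.

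\begin{definition}\label{def:design}
A \emph{$(d,t,E)$-design of size $n$ in dimension $m$} consists of
\begin{itemize}
\item integers $a_1,\dots,a_t\in[E]$, none divisible by $p$;
\item polynomials $h_1,\dots,h_n\in\FF_q[y_1,\dots,y_m]$ of degree at most $E$; and
\item vectors $\vv_{i,1},\dots,\vv_{i,t}\in\FF_q^m$ for each $i\in[n]$, whose span we denote by $T_i$.
\end{itemize}
These must satisfy two conditions.
\begin{enumerate}
\item For all $j<i$, we have $d\cdot\deg_{T_i}h_j<\min_ra_r$.
\item For every $i$ and every $\y\in\FF_q^m$, the polynomial $h_i(\y+\sum_rs_r\vv_{i,r})\in\FF_q[\s]$ is $(a_1,\dots,a_t)$-diagonal.
\end{enumerate}
\end{definition}

\subsection{Forms of Low Degree Along Many Subspaces}

\begin{lemma}\label{lem:interpolation}
Let $1\le k<a\le E$ and $m=9E$. Let $W$ be a subspace of $\FF_q^m$ of dimension at most $k$, and let $\mathcal T$ be a family of at most $2^k$ subspaces, each of dimension at most $k$. Then there is a nonzero form $h$ of degree $a$ such that
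\[
\deg_Wh=0\qquad\text{and}\qquad\deg_Th\le k\quad\text{for all }T\in\mathcal T.
\]
\end{lemma}

\begin{proof}
Let $\pi\colon\FF_q^m\to\FF_q^{m'}$ be a surjective linear map with kernel $W$, so that $m'\ge8E$. We find a nonzero form $h'$ of degree $a$ in $m'$ variables with $\deg_{\pi(T)}h'\le k$ for all $T\in\mathcal T$. Then $h=h'\circ\pi$ is as required.

Write $N(\tau,j)=\binom{\tau+j-1}{j}$ for the number of monomials of degree $j$ in $\tau$ variables. Fix $T\in\mathcal T$, and choose coordinates in which $\pi(T)$ is a coordinate subspace, of dimension $\tau\le k$. The condition $\deg_{\pi(T)}h'\le k$ says that every monomial of degree at least $k+1$ in these $\tau$ variables has coefficient zero. Each such monomial is the product of a monomial of degree $k+1$ in these $\tau$ variables and a monomial of degree $a-k-1$ in all $m'$ variables. So $T$ imposes at most
\[
N(\tau,k+1)\cdot N(m',a-k-1)
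\]
homogeneous linear conditions on $h'$.

The first factor is at most $2^{\tau+k}\le4^k$. For the second, note that for $1\le j\le E$,
\[
\frac{N(m',j-1)}{N(m',j)}=\frac{j}{m'+j-1}\le\frac18 .
\]
Hence $N(m',a-k-1)\le8^{-(k+1)}N(m',a)$. The total number of conditions is at most
\[
2^k\cdot4^k\cdot8^{-(k+1)}\cdot N(m',a)=\tfrac18N(m',a).
\]
This is less than the dimension of the space of forms of degree $a$, so there is a nonzero solution.
\end{proof}

\subsection{The Design}

\begin{theorem}\label{thm:design}
Let $k=\lceil\log n\rceil$ and $E=(d+2)k$, and suppose that $q>E$. There is a $(d,k,E)$-design of size $n$ in dimension $m=9E$. It can be constructed deterministically in time $n^{O(d)}\cdot\poly(\log q)$.
\end{theorem}

\begin{proof}
Let $a_1<\dots<a_k$ be the $k$ smallest integers that exceed $dk$ and are not divisible by $p$. Of any two consecutive integers at most one is divisible by $p$, so $a_k\le dk+2k=E$.

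We treat the indices $i=n,n-1,\dots,1$ in decreasing order. Suppose that $T_{i+1},\dots,T_n$ have been defined. For $r=1,\dots,k$ in turn, do the following.
\begin{itemize}
\item Apply Lemma~\ref{lem:interpolation} with $a=a_r$, with $W=\mathrm{span}(\vv_{i,1},\dots,\vv_{i,r-1})$, and with $\mathcal T=\{T_{i+1},\dots,T_n\}$. Call the resulting form $h_{i,r}$.
\item Choose $\vv_{i,r}\in\FF_q^m$ with $h_{i,r}(\vv_{i,r})\ne0$. This is possible because $h_{i,r}$ is nonzero and has degree less than $q$.
\end{itemize}
Finally, set $h_i=h_{i,1}+\dots+h_{i,k}$.

\emph{The first condition.} Let $j<i$. The subspace $T_i$ was defined before $h_j$, so every $h_{j,r}$ has degree at most $k$ along it. Hence $d\cdot\deg_{T_i}h_j\le dk<a_1$.

\emph{The second condition.} Fix $i$ and $\y$, and put
\[
P_r(\s)=h_{i,r}(\y+s_1\vv_{i,1}+\dots+s_k\vv_{i,k}).
\]
Since $h_{i,r}$ has degree $0$ along $\vv_{i,1},\dots,\vv_{i,r-1}$, the polynomial $P_r$ involves only $s_r,\dots,s_k$. It has total degree at most $a_r$. As $a_r<a_{r+1}<\dots<a_k$, every monomial of $P_r$ other than $s_r^{a_r}$ has weight less than $1$. Since $h_{i,r}$ is homogeneous of degree $a_r$, the coefficient of $s_r^{a_r}$ in $P_r$ is $h_{i,r}(\vv_{i,r})\ne0$. Therefore $P_1+\dots+P_k$ is $(a_1,\dots,a_k)$-diagonal.

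\emph{Running time.} All the polynomials that occur have degree at most $E$ in at most $10E$ variables. They therefore have $2^{O(E)}=n^{O(d)}$ coefficients. Each $h_{i,r}$ is found by Gaussian elimination on a system of size $n^{O(d)}$. To find $\vv_{i,r}$, fix a set of $E+1$ field elements. Assign the variables of $h_{i,r}$ one at a time from this set, each time keeping the polynomial nonzero.
\end{proof}

\section{From Designs to Generators}

Given a design and an integer $b\ge1$, define $G_b\colon(\FF_q^m)^b\to\FF_q^n$ by
\begin{equation}\label{eq:Gb}
G_b(\y^{(1)},\dots,\y^{(b)})_i=h_i(\y^{(1)})+\dots+h_i(\y^{(b)}),\qquad i\in[n].
\end{equation}
This is a polynomial map of degree at most $E$.

\begin{proposition}\label{prop:NW}
For a $(d,t,E)$-design of size $n$, the map $G_b$ has bias $nq\cdot(E/\sqrt q)^{bt}$ against degree $d$.
\end{proposition}

\begin{proof}
Write $Z_i$ for the $i$-th coordinate of $G_b$. Fix $i$, a nonzero $\lambda\in\FF_q$, and a polynomial $g$ of degree at most $d$, and let
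\[
P=g(Z_1,\dots,Z_{i-1})+\lambda Z_i .
\]
By Lemma~\ref{lem:hybrid} with $\kappa=1$, it suffices to prove that $|\E\psi(P)|\le(E/\sqrt q)^{bt}$.

For each $u\in[b]$, replace $\y^{(u)}$ by
\[
\y^{(u)}+\sum_{r=1}^ts_{u,r}\vv_{i,r},
\]
where the $s_{u,r}\in\FF_q$ are uniform and independent. This does not change the distribution of the seed. Now fix $\y^{(1)},\dots,\y^{(b)}$, and regard $P$ as a polynomial in the $bt$ variables $s_{u,r}$. Give $s_{u,r}$ the weight $1/a_r$.

For $j<i$, the total degree of $Z_j$ in these variables is at most $\deg_{T_i}h_j$. By the first condition of Definition~\ref{def:design}, the polynomial $g(Z_1,\dots,Z_{i-1})$ has total degree less than $\min_ra_r$. All its monomials therefore have weight less than $1$.

By the second condition, $\lambda Z_i$ is a sum of $b$ diagonal polynomials in disjoint sets of variables. So $P$ is diagonal, with exponent $a_r$ for the variable $s_{u,r}$. Theorem~\ref{thm:AS} bounds the average of $\psi(P)$ over the $s_{u,r}$ by $(E/\sqrt q)^{bt}$. Averaging over $\y^{(1)},\dots,\y^{(b)}$ completes the proof.
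\end{proof}

\section{Shortening the Seed over Larger Fields}

The next generator stretches its seed only by a factor of about $\log q/\log D$, where $D$ is the degree being fooled. In return, its dependence on the error is optimal.

\begin{proposition}\label{prop:levels}
Let $D,M\ge1$ and $\delta\in(0,1)$, and suppose that $q\ge\max\{q_0,(3D)^4\}$. There is a map $L\colon\FF_q^\ell\to\FF_q^M$ with bias $\delta$ against degree $D$ and with seed length
\[
\ell\log q=O\bigl(M\log(3D)+\log(q/\delta)\bigr).
\]
It is computable in time $\poly(M,\log(q/\delta))$.
\end{proposition}

\begin{proof}
Let
\[
J=\Bigl\lfloor\frac{\log q}{4\log(3D)}\Bigr\rfloor\ge1,
\qquad
\kappa=\Bigl\lceil\frac MJ\Bigr\rceil+\bigl\lceil\log_q(J/\delta)\bigr\rceil .
\]
Put $e_0=1$. For $j\in[J]$, let $e_j$ be the smallest integer that exceeds $De_{j-1}$ and is not divisible by $p$. Then $e_j\le De_{j-1}+2\le3De_{j-1}$, and so $e_j\le(3D)^J\le q^{1/4}$.

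Let $C\in\FF_q^{\kappa\times\ell}$ be the matrix of Lemma~\ref{lem:code}. Define $Z_j\colon\FF_q^\ell\to\FF_q^\kappa$ by
\[
Z_j(\y)=C\cdot(y_1^{e_j},\dots,y_\ell^{e_j})^{\top}.
\]
Let $L$ output the first $M$ of the $J\kappa\ge M$ coordinates of $(Z_1,\dots,Z_J)$.

Fix $j\in[J]$, a nonzero $\lambda\in\FF_q^\kappa$, and a polynomial $g$ of degree at most $D$. The polynomial $g(Z_1,\dots,Z_{j-1})$ has degree at most $De_{j-1}<e_j$, while
\[
\langle\lambda,Z_j(\y)\rangle=\sum_{u=1}^\ell(\lambda C)_u\,y_u^{e_j}.
\]
Fix arbitrarily the variables $y_u$ with $(\lambda C)_u=0$. At least $8\kappa$ variables remain, and in these variables $g(Z_1,\dots,Z_{j-1})+\langle\lambda,Z_j\rangle$ is $(e_j,\dots,e_j)$-diagonal. By Theorem~\ref{thm:AS}, the hypothesis of Lemma~\ref{lem:hybrid} holds for degree $D$ with
\[
\beta=(q^{1/4}/\sqrt q)^{8\kappa}=q^{-2\kappa}.
\]
The bias of $L$ is therefore at most $Jq^{-\kappa}\le\delta$.

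Finally, $\log q/(8\log(3D))\le J\le\log q$, and so
\[
\ell\log q\le A\kappa\log q
\le A\Bigl(\frac{M\log q}{J}+\log(J/\delta)+2\log q\Bigr)
=O\bigl(M\log(3D)+\log(q/\delta)\bigr).
\]
The running time follows from Lemma~\ref{lem:code} and repeated squaring.
\end{proof}

\section{Our PRG Construction}

We first state the combined construction for an arbitrary design.

\begin{theorem}\label{thm:general}
Suppose that we are given a $(d,t,E)$-design of size $n$ in dimension $m$, and that $q\ge E^{2+\eta}$. For every $\delta\in(0,1)$, there is a map $G\colon\Omega\to\FF_q^n$ with bias $\delta$ against degree $d$ and with seed length
\[
O\Bigl(\log(q/\delta)+\log(3dE)\cdot\Bigl(m+\frac mt\log_q(nq/\delta)\Bigr)\Bigr).
\]
It is computable in time polynomial in $\log(q/\delta)$ and the description length of the design.
\end{theorem}

\begin{proof}
Let $\gamma=\eta/(4+2\eta)$, so that $E/\sqrt q\le q^{-\gamma}$. Set
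\[
b=\Bigl\lceil\frac{\log_q(2nq/\delta)}{\gamma t}\Bigr\rceil,
\qquad
M=bm=O\Bigl(m+\frac mt\log_q(nq/\delta)\Bigr),
\qquad
D=dE.
\]
By Proposition~\ref{prop:NW}, the map $G_b\colon\FF_q^M\to\FF_q^n$ of \eqref{eq:Gb} has bias $\delta/2$ against degree $d$.

If $q<\max\{q_0,(3D)^4\}$, take $G=G_b$. Its seed length is $M\log q=O(M\log(3D))$.

Otherwise, let $L$ be the map of Proposition~\ref{prop:levels} with bias $\delta/2$ against degree $D$, and take $G=G_b\circ L$. If $f$ has degree at most $d$, then $f\circ G_b$ has degree at most $D$. So replacing the uniform seed of $G_b$ by the output of $L$ changes $\E\psi(f\circ G_b)$ by at most $\delta/2$. The total bias is at most $\delta$, and the seed length is $O(M\log(3D)+\log(q/\delta))$.
\end{proof}

In the proofs below, $k=\lceil\log n\rceil$ and $E=(d+2)k$. Note that $E\le6d\log n$. Hence $q\ge E^{2+\eta}$ and $\log(3dE)=O(\Lambda)$.

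\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the design of Theorem~\ref{thm:design}. Here $m=O(d\log n)$ and $m/t=9(d+2)$, and $\log_q(nq)\le\log n+1$. For every $\delta\in(0,1)$ we obtain a map with bias $\delta$ against degree $d$ and with seed length
\begin{equation}\label{eq:seed}
O\Bigl(\log(q/\delta)+d\Lambda\cdot\bigl(\log n+\log_q(1/\delta)\bigr)\Bigr).
\end{equation}
It can be constructed and evaluated in time $n^{O(d)}\cdot\poly(\log(q/\delta))$. Now take $\delta=\eps/\sqrt q$ and apply Lemma~\ref{lem:bias-to-error}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:varieties}]
Let $G$ be the map just constructed, with $\delta=\eps q^{-c}$. Its seed length is given by \eqref{eq:seed}. Let $V$ be the common zero set of some polynomials of degree at most $d$, and let $\mathcal F$ be their $\FF_q$-linear span. By orthogonality of characters,
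\[
\mathbf 1_V(\mathbf x)=\E_{f\in\mathcal F}\psi(f(\mathbf x)).
\]
It follows that
\begin{equation}\label{eq:variety}
\bigl|\Pr[G(\U_\Omega)\in V]-|V|/q^n\bigr|\le\eps q^{-c},
\end{equation}
which proves the first item.

For the second item, let $g_1,\dots,g_c$ be the gate polynomials, and let $\z\in\FF_q^c$. The gates take the values $\z$ on input $\mathbf x$ exactly when $g_i(\mathbf x,z_1,\dots,z_{i-1})=z_i$ for all $i$. These are equations of degree at most $d$ in $\mathbf x$. Summing \eqref{eq:variety} over the $q^c$ choices of $\z$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Choose $a\in\{dk+1,dk+2\}$ not divisible by $p$, so that $a\le E$. Let $S_1,\dots,S_n\subseteq[m]$ be the sets of Lemma~\ref{lem:NW}, with $m=O(d^2k)$. Put $h_i=\prod_{u\in S_i}y_u$, and let $\vv_{i,1}$ be the indicator vector of $S_i$.

Then $h_i(\y+s\vv_{i,1})$ is monic of degree $a$ in $s$. For $j<i$ we have $\deg_{T_i}h_j=|S_i\cap S_j|\le k<a/d$. So this is a $(d,1,E)$-design, and it can be constructed in time $\poly(n,d,\log q)$. Apply Theorem~\ref{thm:general} with $\delta=\eps/\sqrt q$, followed by Lemma~\ref{lem:bias-to-error}.
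\end{proof}

\section*{AI Usage}
The results in this paper were obtained and written up by an AI system, starting from \cite{CG26}.

\begin{thebibliography}{CHLLTV26}

\bibitem[ABK08]{ABK08} N. Alon, I. Ben-Eliezer, and M. Krivelevich. Small sample spaces cannot fool low degree polynomials. In \emph{RANDOM}, 2008.

\bibitem[AS87]{AS87} A. Adolphson and S. Sperber. Exponential sums and Newton polyhedra. \emph{Bulletin of the AMS}, 16(2):282--286, 1987.

\bibitem[AS89]{AS89} A. Adolphson and S. Sperber. Exponential sums and Newton polyhedra: Cohomology and estimates. \emph{Annals of Mathematics}, 130(2):367--406, 1989.

\bibitem[BDL16]{BDL16} J. Bourgain, Z. Dvir, and E. Leeman. Affine extractors over large fields with exponential error. \emph{Computational Complexity}, 25(4):921--931, 2016.

\bibitem[Bog05]{Bog05} A. Bogdanov. Pseudorandom generators for low degree polynomials. In \emph{STOC}, 2005.

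\bibitem[BV10]{BV10} A. Bogdanov and E. Viola. Pseudorandom bits for polynomials. \emph{SIAM Journal on Computing}, 39(6), 2010.

\bibitem[CG26]{CG26} G. Cohen and N. Goldgraber. Optimal PRGs for low-degree polynomials over polynomial-size fields. arXiv:2602.10030, 2026.

\bibitem[Cha26]{Cha26} E. Chattopadhyay. Near-optimal affine extractors over polynomial-sized fields. arXiv:2612.20055, 2026.

\bibitem[CHLLTV26]{CHLLTV26} E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal, and E. Viola. Exponential correlation bounds for polynomials. arXiv:2609.28839, 2026.

\bibitem[Coh26]{Coh26} G. Cohen. ECCC report, 2026. Results quoted from \cite{CG26}.

\bibitem[Del74]{Del74} P. Deligne. La conjecture de Weil I. \emph{Publications Math\'ematiques de l'IH\'ES}, 43:273--307, 1974.

\bibitem[DGV24]{DGV24} A. Dwivedi, Z. Guo, and B. L. Volk. Optimal pseudorandom generators for low-degree polynomials over moderately large fields. In \emph{RANDOM}, 2024.

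\bibitem[DKSS13]{DKSS13} Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM Journal on Computing}, 42(6), 2013.

\bibitem[DL91]{DL91} J. Denef and F. Loeser. Weights of exponential sums, intersection cohomology, and Newton polyhedra. \emph{Inventiones Mathematicae}, 106:275--294, 1991.

\bibitem[DV22]{DV22} H. Derksen and E. Viola. Fooling polynomials using invariant theory. In \emph{FOCS}, 2022.

\bibitem[GS99]{GS99} V. Guruswami and M. Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Transactions on Information Theory}, 45(6), 1999.

\bibitem[KI04]{KI04} V. Kabanets and R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Computational Complexity}, 13, 2004.

\bibitem[Lov09]{Lov09} S. Lovett. Unconditional pseudorandom generators for low degree polynomials. \emph{Theory of Computing}, 5, 2009.

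\bibitem[NW94]{NW94} N. Nisan and A. Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences}, 49(2), 1994.

\bibitem[SS96]{SS96} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem[Vad12]{Vad12} S. Vadhan. Pseudorandomness. \emph{Foundations and Trends in Theoretical Computer Science}, 7, 2012.

\bibitem[Vio09]{Vio09} E. Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Computational Complexity}, 18(2), 2009.

\end{thebibliography}
\end{document}
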